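\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Good parameterizations by direct flattening]{Poincar\'e-type inequalities and good parameterizations by direct flattening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an $n$-Ahlfors regular rectifiable set $M\subset\R^{n+d}$ that supports a Poincar\'e-type inequality and whose tangent planes satisfy a Carleson-type condition with small constant $\epsilon$. J. Merhej proved that $M$ is locally contained in the image of an $n$-plane under a bi-Lipschitz map of $\R^{n+d}$. Her proof rests on the parameterization theorem of David and Toro for sets with holes. We give a short proof that uses no theorem of Reifenberg type. We write down an explicit recursion for maps of $\R^{n+d}$ that flatten $M$, and we estimate their first derivatives. The resulting bi-Lipschitz constant is $1+C\epsilon$.
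\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

A set that lies in a bi-Lipschitz image of a plane inherits much of the geometry of that plane, so it is useful to recognize such sets from quantities measured on the set itself. The subject goes back to Reifenberg \cite{Re}, who obtained bi-H\"older parameterizations of sets that stay close to planes at all locations and scales. Toro \cite{To} showed that a square summability condition on the errors makes the parameterization bi-Lipschitz. David and Toro \cite{DT} extended these results to sets with holes, provided the approximating planes can be chosen coherently.

Merhej found that a Poincar\'e inequality produces such planes, first in co-dimension one \cite{M1} and then in every co-dimension \cite{M2}. Her setting is the following. Let $M\subset\R^{n+d}$ be $n$-Ahlfors regular, with constant $C_M$, and rectifiable. Let $\mu$ be the restriction of $\mathcal H^n$ to $M$. Suppose there are constants $C_P$ and $\lambda\ge1$ such that
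\begin{equation}\label{poincare}
\fint_{B_r(x)}|f-f_{x,r}|\,d\mu\le C_P\,r\left(\fint_{B_{\lambda r}(x)}|\nabla^Mf|^2\,d\mu\right)^{1/2}
\end{equation}
whenever $x\in M$, $r>0$, and $f:\R^{n+d}\to\R$ is Lipschitz. Here $f_{x,r}$ is the $\mu$-average of $f$ over $B_r(x)$, and $\nabla^M$ is the tangential gradient. Write $\pi_{T_wM}$ for the matrix of the orthogonal projection onto the tangent plane at $w$, and $A_{x,r}$ for its $\mu$-average over $B_r(x)$. Using the Frobenius norm, set
\begin{equation}\label{alpha}
\alpha(x,r)=\left(\fint_{B_r(x)}|\pi_{T_wM}-A_{x,r}|^2\,d\mu(w)\right)^{1/2}.
\end{equation}

The purpose of this paper is to give a short, self-contained proof of the following theorem.

\begin{theorem}\label{main}
Let $M\subset B_2(0)\subset\R^{n+d}$ be an $n$-Ahlfors regular rectifiable set that contains $0$ and satisfies \eqref{poincare}. Put $\theta_0=1/(10\lambda)$. There are positive constants $\epsilon_0$ and $C_0$, depending only on $n,d,C_M,C_P$, with the following property. If $0<\epsilon\le\epsilon_0$ and
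\begin{equation}\label{carleson}
\int_0^1\alpha(x,r)^2\,\frac{dr}{r}<\epsilon^2\qquad\text{for all }x\in M\cap B_1(0),
\end{equation}
then there are an $n$-plane $\Sigma_0$ and a $(1+C_0\epsilon)$-bi-Lipschitz map $g$ of $\R^{n+d}$ onto itself such that
\begin{gather}
g(z)=z\quad\text{if }|z|\ge2\theta_0,\text{ and in particular if }d(z,\Sigma_0)\ge2,\label{c1}\\
|g(z)-z|\le C_0\epsilon\quad\text{for all }z\in\R^{n+d},\label{c2}\\
g(\Sigma_0)\text{ is }C_0\epsilon\text{-Reifenberg flat},\label{c3}\\
M\cap B_{\theta_0}(0)\subset g(\Sigma_0).\label{c4}
\end{gather}
\end{theorem}

Taking $\epsilon=\epsilon_0$ gives the main result of \cite{M2}, Theorem 1.2 there, with the same dependence of all constants. Our statement adds that the bi-Lipschitz constant tends to $1$ with $\epsilon$ and that $g$ moves only points near the origin.

The proof in \cite{M2} chooses planes by a spectral analysis of $A_{x,r}$, compares them by finding well separated points of $M$, and then applies Theorems 2.15 and 2.23 of \cite{DT}. Most of the work lies in those two theorems, whose proofs fill Sections 3--11 of \cite{DT}. There a plane is pushed toward the set through smaller and smaller scales. The intermediate surfaces are shown to be local graphs, also at the edges of the holes. They are then given $C^2$ estimates and fields of isometries, and these are used to extend the parameterization to the ambient space.

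We construct $g^{-1}$ instead, and we do so on all of $\R^{n+d}$ at once. A point $z$ is moved by approximate projections, starting at the scale of its distance to the set and ending at the largest scale. This gives the component of $g^{-1}(z)$ along $\Sigma_0$. The other component is the normal displacement of $z$, multiplied by the averaged normal projections at all larger scales. Only the first of these steps can feel a hole, and it costs $O(\epsilon)$. Every later step changes lengths by a square, and the squares add up to $O(\epsilon^2)$. Thus the differentials of our maps are almost orthogonal everywhere, and bijectivity follows for topological reasons. No intermediate surfaces, second derivatives, or extension theorem are needed. The choice of planes also becomes simpler, since nearby planes can all be compared with one affine function.

Several ingredients are borrowed. The numbers \eqref{alpha}, Lemma \ref{sum}, and the idea of testing \eqref{poincare} on linear functions to get planes through centers of mass are due to Merhej \cite{M1,M2}. Definition \ref{coherent} is a variant of the coherent collections of \cite{DT}, and our maps $\sigma_k$ are those of \cite[(4.2)]{DT}, composed in the opposite order. Composing projections from fine to coarse scales appears in Naber's proof of Reifenberg's theorem \cite{Na}, where the projections act between approximating manifolds. The quadratic gain at each step is the usual source of bi-Lipschitz bounds in this area \cite{To,DT,Na}, and products of nearby projections are a classical discrete form of parallel transport. Lemma \ref{john} is a standard consequence of an estimate that goes back to John \cite{Jo}. Our contribution is the ambient recursion \eqref{recursion} and its analysis. It is designed for small square sums, which is the case needed here. The theorems of \cite{DT} also cover large ones.

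Section \ref{prelim} fixes the notation. In Section \ref{param} we obtain coherent planes from the hypotheses on $M$ and reduce Theorem \ref{main} to a flattening theorem. That theorem is proved in Section \ref{flatten}.

\section{Preliminaries}\label{prelim}

Balls $B_r(x)$ are open balls of $\R^{n+d}$, and planes are affine. For a matrix, $|\cdot|$ is the Frobenius norm and $\|\cdot\|\le|\cdot|$ is the operator norm. A map $g$ is $K$-bi-Lipschitz if $K^{-1}|z-w|\le|g(z)-g(w)|\le K|z-w|$ for all $z,w$.

\begin{definition}
A closed set $M$ is \emph{$n$-Ahlfors regular} with constant $C_M$ if $C_M^{-1}r^n\le\mu(B_r(x))\le C_Mr^n$ for all $x\in M$ and $0<r\le1$.
\end{definition}

Rectifiability enters only through the existence of the approximate tangent space $T_wM$ at $\mu$-almost every $w$ \cite[Theorem 11.6]{Si}. For smooth $f$ we have $\nabla^Mf(w)=\pi_{T_wM}\nabla f(w)$.

\begin{definition}\label{reif}
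A set $S$ is \emph{$\eta$-Reifenberg flat} if for every $x\in S$ and $r>0$ there is an $n$-plane $P$ through $x$ such that $d(\cdot,P)\le\eta r$ on $S\cap B_r(x)$ and $d(\cdot,S)\le\eta r$ on $P\cap B_r(x)$.
\end{definition}

In \cite{M2} this is required only for $r\le10^{-4}$. We obtain it at all scales.

We shall work with $n$-planes $P_{x,k}$ indexed by points and scales. We write $\pi_{x,k}$ for the orthogonal projection onto the linear subspace parallel to $P_{x,k}$, and we put
\[
\pi_{x,k}^\perp=I-\pi_{x,k},\qquad \ell_{x,k}(z)=\pi_{x,k}^\perp(z-c),
\]
where $c$ is any point of $P_{x,k}$. Thus $|\ell_{x,k}(z)|=d(z,P_{x,k})$ and $D\ell_{x,k}=\pi_{x,k}^\perp$.

\begin{definition}\label{coherent}
Let $0\in E\subset B_{r_0}(0)$ and $r_k=10^{-k}r_0$. Suppose that for each $x\in E$ and $k\ge0$ we are given an $n$-plane $P_{x,k}$ that meets $B_{r_k}(x)$. The family is \emph{$\delta$-coherent} if there are numbers $a_k(x)\ge0$ such that $\sum_{k\ge0}a_k(x)^2\le\delta^2$ for each $x\in E$, and
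\begin{equation}\label{coh}
\|\pi_{y,m}-\pi_{x,k}\|\le a_k(x),\qquad |\ell_{y,m}-\ell_{x,k}|\le a_k(x)\,r_k\ \text{ on }B_{r_k}(x)
\end{equation}
whenever $y\in E\cap B_{4r_k}(x)$ and $m\in\{k,k+1\}$.
\end{definition}

Finally, recall Hadamard's theorem that a proper local diffeomorphism of $\R^{n+d}$ to itself is a diffeomorphism. (Such a map is a covering, and $\R^{n+d}$ is simply connected.)

\section{A bi-Lipschitz image of a plane containing $M$}\label{param}

We start with a lemma that does not involve $M$. It shows that \eqref{c2} and \eqref{c3} are automatic once the bi-Lipschitz constant is close to $1$.

\begin{lemma}\label{john}
Let $g$ be a $(1+\eta)$-bi-Lipschitz map of $\R^{n+d}$ onto itself that is the identity outside $B_1(0)$, where $\eta$ is small in terms of $n+d$. Then $|g(z)-z|\le2\eta$ for all $z$, and $g(\Sigma)$ is $C\eta$-Reifenberg flat for every $n$-plane $\Sigma$, with $C=C(n+d)$.
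\end{lemma}

\begin{proof}
If $g(z)\ne z$, then $|z|<1$, so $g$ fixes the point $w=z-2\frac{g(z)-z}{|g(z)-z|}$. Hence
\[
2+|g(z)-z|=|g(z)-g(w)|\le2(1+\eta).
\]

The second claim uses only the bi-Lipschitz bound. After translating and dilating the domain and the range, it is enough to check Definition \ref{reif} for $x=0$ and $r=1$, assuming $0\in\Sigma$ and $g(0)=0$. The identity $2\langle u,v\rangle=|u|^2+|v|^2-|u-v|^2$ gives
\[
|\langle g(u),g(v)\rangle-\langle u,v\rangle|\le C\eta\qquad\text{for }u,v\in B_2(0).
\]
Let $L$ be the matrix with columns $g(e_i)$. Then $\|L^TL-I\|\le C\eta$, so $\|L^{-1}\|\le2$. Also $|L^Tg(u)-u|\le C\eta$ on $B_2(0)$. Therefore
\[
|g(u)-Lu|\le2|L^Tg(u)-L^TLu|\le C\eta\qquad\text{for }u\in B_2(0).
\]
Both $g^{-1}$ and $L^{-1}$ map $B_1(0)$ into $B_2(0)$, so the plane $L\Sigma$ has the required properties.
\end{proof}

For the rest of this section, $M$ is as in Theorem \ref{main} and satisfies \eqref{carleson}. The letter $C$ denotes constants that depend only on $n,d,C_M,C_P$. We set
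\[
r_0=\theta_0=\frac1{10\lambda},\qquad r_k=10^{-k}r_0,\qquad E=M\cap B_{r_0}(0).
\]
First we turn the integral in \eqref{carleson} into a sum.

\begin{lemma}\label{sum}
For every $x\in E$ we have $\sum_{k\ge0}\alpha(x,5\lambda r_k)^2\le C\epsilon^2$.
\end{lemma}

\begin{proof}
Let $s_k=5\lambda r_k=10^{-k}/2$ and $t\in[s_k,2s_k]$. The average minimizes the mean square deviation, so Ahlfors regularity gives
\[
\alpha(x,s_k)^2\le\fint_{B_{s_k}(x)}|\pi_{T_wM}-A_{x,t}|^2\,d\mu(w)\le2^nC_M^2\,\alpha(x,t)^2.
\]
Integrate against $dt/t$ over the disjoint intervals $[s_k,2s_k]\subset(0,1]$ and add.
\end{proof}

Next we choose the planes. For $x\in E$ and $k\ge0$, let $c_{x,k}\in B_{r_k}(x)$ be the center of mass of $\mu$ in $B_{r_k}(x)$. In the compact set of orthogonal projections of rank $n$, pick an element $\pi_{x,k}$ closest to $A_{x,\lambda r_k}$ in the Frobenius norm. Let $P_{x,k}$ be the plane through $c_{x,k}$ parallel to the range of $\pi_{x,k}$.

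\begin{lemma}\label{planes}
The family $\{P_{x,k}\}$ is $C\epsilon$-coherent.
\end{lemma}

\begin{proof}
Fix $x\in E$ and $k\ge0$. Put $R=5r_k$, $A=A_{x,\lambda R}$ and $\alpha=\alpha(x,\lambda R)$. By Lemma \ref{sum}, it suffices to prove \eqref{coh} with $a_k(x)=C\alpha$.

Let $c$ be the center of mass of $\mu$ in $B_R(x)$, and let $f(z)=(I-A)(z-c)$. The components $f_i$ of $f$ have average zero on $B_R(x)$. Since $A$ is symmetric,
\[
\nabla^Mf_i(w)=\pi_{T_wM}(I-A)e_i=\pi_{T_wM}(\pi_{T_wM}-A)e_i.
\]
So $|\nabla^Mf_i(w)|\le|\pi_{T_wM}-A|$, and \eqref{poincare} yields $\fint_{B_R(x)}|f|\,d\mu\le C\alpha r_k$.

Now let $y\in E\cap B_{4r_k}(x)$ and $m\in\{k,k+1\}$. Then $B_{r_m}(y)\subset B_R(x)$ and $B_{\lambda r_m}(y)\subset B_{\lambda R}(x)$. In each inclusion the ratio of the measures is at most $50^nC_M^2$, whatever the value of $\lambda$. As $f$ is affine, we get
\[
|f(c_{y,m})|\le\fint_{B_{r_m}(y)}|f|\,d\mu\le C\alpha r_k,
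\]
and likewise
\[
|A_{y,\lambda r_m}-A|\le\fint_{B_{\lambda r_m}(y)}|\pi_{T_wM}-A|\,d\mu(w)\le C\alpha.
\]
By the choice of $\pi_{y,m}$, for almost every $w$,
\[
|\pi_{y,m}-A_{y,\lambda r_m}|\le|\pi_{T_wM}-A_{y,\lambda r_m}|\le|\pi_{T_wM}-A|+C\alpha.
\]
Averaging over $w\in B_{\lambda R}(x)$, we conclude that $|\pi_{y,m}-A|\le C\alpha$. Hence, for $z\in B_{r_k}(x)$,
\[
|\ell_{y,m}(z)-f(z)|=\big|(A-\pi_{y,m})(z-c_{y,m})-f(c_{y,m})\big|\le C\alpha r_k.
\]
The last two estimates hold in particular for $(y,m)=(x,k)$. The triangle inequality now gives \eqref{coh}.
\end{proof}

The remaining ingredient is purely geometric, and we prove it in Section \ref{flatten}.

\begin{theorem}\label{flat}
There are positive constants $\delta_0$ and $C_1$, depending only on $n+d$, such that the following holds. Let $0\in E\subset B_{r_0}(0)$ carry a $\delta$-coherent family $\{P_{x,k}\}$ with $\delta\le\delta_0$. Then there is a $(1+C_1\delta)$-bi-Lipschitz map $h$ of $\R^{n+d}$ onto itself that is the identity outside $B_{2r_0}(0)$ and satisfies $h(E)\subset P_{0,0}$.
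\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For $\epsilon_0$ small enough, Lemma \ref{planes} allows us to apply Theorem \ref{flat} with $\delta=C\epsilon$. Put $g=h^{-1}$ and $\Sigma_0=P_{0,0}$. Then $g$ is $(1+C\epsilon)$-bi-Lipschitz and onto, it is the identity outside $B_{2\theta_0}(0)$, and \eqref{c4} holds. Since $\Sigma_0$ meets $B_{\theta_0}(0)$ and $\theta_0\le1/10$, a point with $d(z,\Sigma_0)\ge2$ has $|z|\ge2\theta_0$. This proves \eqref{c1}. Lemma \ref{john} gives \eqref{c2} and \eqref{c3}.
\end{proof}

\begin{remark}
We used \eqref{carleson} only at points of $E$, and $E$ could have been any subset of $M\cap B_{\theta_0}(0)$ containing $0$. If $d=1$ and $\nu$ is a measurable unit normal to $M$, then $\pi_{T_wM}=I-\nu(w)\nu(w)^T$. Comparing this with the constant matrix $I-\nu_{x,r}\nu_{x,r}^T$ shows that $\alpha(x,r)^2\le4\fint_{B_r(x)}|\nu-\nu_{x,r}|^2\,d\mu$. So the proof also gives the co-dimension one theorem of \cite{M1}, where the Carleson condition is placed on $\nu$.
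\end{remark}

\section{A set with coherent planes can be flattened}\label{flatten}

In this section we prove Theorem \ref{flat}. Constants, including those implicit in $O(\cdot)$, now depend only on $n+d$, and $\delta$ is small in terms of $n+d$. We write $\Sigma_0=P_{0,0}$.

The quadratic gain comes from the following observation.

\begin{lemma}\label{pyth}
Let $u'=u-(\xi_1+\dots+\xi_J)$, where each $\xi_i$ lies in the range of an orthogonal projection $\Pi_i$. If $|\xi_i|\le b$ and $|\Pi_iu|\le b$ for all $i$, then $\big||u'|^2-|u|^2\big|\le(2J+J^2)b^2$.
\end{lemma}

\begin{proof}
Expand $|u'|^2$ and use $\langle u,\xi_i\rangle=\langle\Pi_iu,\xi_i\rangle$.
\end{proof}

\subsection*{The construction}
For $k\ge1$, let $X_k$ be a maximal subset of $E$ whose points are at mutual distance at least $r_k$. It is finite, and a ball of radius $4r_k$ contains at most $C$ of its points. Choose smooth functions $\varphi_{y,k}\ge0$, $y\in X_k$, compactly supported in $B_{3r_k}(y)$, such that $|\nabla\varphi_{y,k}|\le C/r_k$ and
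\begin{equation}\label{psi}
\psi_k:=\sum_{y\in X_k}\varphi_{y,k}\le1,\qquad\psi_k=1\text{ on }B_{r_k}(x)\text{ for every }x\in E.
\end{equation}
For instance, list $X_k$ as $y_1,y_2,\dots$, take standard cutoffs $\chi_i$ equal to $1$ on $B_{2r_k}(y_i)$ and compactly supported in $B_{3r_k}(y_i)$, and let $\varphi_{y_i,k}=\chi_i\prod_{j<i}(1-\chi_j)$. For $k=0$, put $X_0=\{0\}$ and $\varphi_{0,0}=\psi_0\equiv1$.

Define on $\R^{n+d}$
\[
\Phi_k=\sum_{y\in X_k}\varphi_{y,k}\,\ell_{y,k},\qquad
\sigma_k=\id-\Phi_k,\qquad
Q_k=\sum_{y\in X_k}\varphi_{y,k}\,\pi^\perp_{y,k}.
\]
Let $W_0=I$, and for $k\ge1$ let $W_k(z)$ be the matrix product $Q_0(z)Q_1(z)\cdots Q_{k-1}(z)$. Our approximations to $h$ are the smooth maps $h_k=p_k+q_k$, where $p_0=\sigma_0$, $q_0=\Phi_0$, and
\begin{equation}\label{recursion}
p_{k+1}=p_k\circ\sigma_{k+1},\qquad q_{k+1}=(1-\psi_{k+1})\,q_k+W_{k+1}\Phi_{k+1}.
\end{equation}
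Note that $h_0=\id$, and that $q_k=W_k\Phi_k$ wherever $\psi_k=1$. Moreover, $\sigma_0$ is the nearest point projection onto $\Sigma_0$, and $Q_0=\pi_{0,0}^\perp$. It follows that
\begin{equation}\label{orth}
p_k\text{ takes values in }\Sigma_0,\text{ and the values of }q_k\text{ are vectors orthogonal to }\Sigma_0.
\end{equation}

We record the basic estimates. Clearly $\|Q_k\|\le1$, so $\|W_k\|\le1$. For $k\ge1$ we have $|\Phi_k|\le4r_k$ everywhere, because $P_{y,k}$ meets $B_{r_k}(y)$. Consequently,
\begin{equation}\label{nest}
\sigma_k(B_{3r_k}(x))\subset B_{r_{k-1}}(x)\qquad\text{for }x\in E\text{ and }k\ge1.
\end{equation}
Next let $x\in E$, $k\ge0$ and $m\in\{k,k+1\}$. On $B_{r_k}(x)$, only points $y\in X_m\cap B_{4r_k}(x)$ contribute to the sums
\[
\Phi_m-\psi_m\ell_{x,k}=\sum_y\varphi_{y,m}(\ell_{y,m}-\ell_{x,k}),\qquad
Q_m-\psi_m\pi^\perp_{x,k}=\sum_y\varphi_{y,m}(\pi^\perp_{y,m}-\pi^\perp_{x,k}).
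\]
Thus \eqref{coh}, \eqref{psi} and the product rule give, on $B_{r_k}(x)$,
\begin{align}
|\Phi_m-\psi_m\ell_{x,k}|&\le a_k(x)r_k, & \|D(\Phi_m-\psi_m\ell_{x,k})\|&\le Ca_k(x),\label{Phi}\\
\|Q_m-\psi_m\pi^\perp_{x,k}\|&\le a_k(x), & \|DQ_k\|&\le Ca_k(x)/r_k.\label{Q}
\end{align}

\subsection*{The derivative estimates}
The next lemma is the heart of the proof. It says that $Dp_k$ measures the tangential part of a vector, and $W_{k+1}$ its normal part, with errors independent of $k$.

\begin{lemma}\label{key}
Let $x\in E$, $k\ge0$, $z\in B_{r_k}(x)$ and $v\in\R^{n+d}$. Then
\begin{align}
|Dp_k(z)v|^2&=|\pi_{x,k}v|^2+O(\delta|v|^2),\label{tan}\\
|W_{k+1}(z)v|^2&=|\pi^\perp_{x,k}v|^2+O(\delta|v|^2).\label{nor}
\end{align}
\end{lemma}

\begin{proof}
Assume $|v|=1$, and write $a_j=a_j(x)$ and $Y_j=X_j\cap B_{4r_j}(x)$. Each $Y_j$ has at most $C$ points.

To prove \eqref{tan}, let $z_k=z$, $v_k=v$, and for $j=k,k-1,\dots,0$ put
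\[
z_{j-1}=\sigma_j(z_j),\qquad v_{j-1}=D\sigma_j(z_j)v_j.
\]
Then $v_{-1}=Dp_k(z)v$. By \eqref{nest}, $z_j\in B_{r_j}(x)$ for $0\le j\le k$, so $\psi_j=1$ near $z_j$. Let $s=\max_{-1\le j\le k}|v_j|$. At the first step, \eqref{Phi} gives
\begin{equation}\label{first}
v_{k-1}=\pi_{x,k}v+O(\delta).
\end{equation}

Now let $0\le j<k$. The preceding step has made $z_j$ close to $P_{x,j}$ and $v_j$ almost parallel to it. Indeed,
\[
\ell_{x,j}(z_j)=\pi^\perp_{x,j}(\ell_{x,j}-\Phi_{j+1})(z_{j+1}),\qquad
\pi^\perp_{x,j}v_j=\pi^\perp_{x,j}\,D(\ell_{x,j}-\Phi_{j+1})(z_{j+1})\,v_{j+1}.
\]
By \eqref{Phi}, these have lengths at most $a_jr_j$ and $Ca_js$. By \eqref{coh}, it follows that
\[
|\ell_{y,j}(z_j)|\le2a_jr_j,\qquad|\pi^\perp_{y,j}v_j|\le Ca_js\qquad\text{for }y\in Y_j.
\]
On the other hand,
\[
v_{j-1}=v_j-\sum_{y\in Y_j}\Big(\varphi_{y,j}(z_j)\,\pi^\perp_{y,j}v_j+\langle\nabla\varphi_{y,j}(z_j),v_j\rangle\,\ell_{y,j}(z_j)\Big).
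\]
The term indexed by $y$ lies in the range of $\pi^\perp_{y,j}$ and has length at most $Ca_js$. Lemma \ref{pyth} therefore gives $\big||v_{j-1}|^2-|v_j|^2\big|\le Ca_j^2s^2$. Adding these inequalities and using \eqref{first}, we obtain
\[
\big||v_i|^2-|\pi_{x,k}v|^2\big|\le C\delta+C\delta^2s^2\qquad\text{for }-1\le i<k.
\]
In particular $s^2\le1+C\delta+C\delta^2s^2$, so $s\le2$. The case $i=-1$ is now \eqref{tan}.

To prove \eqref{nor}, let $w_k=v$ and $w_{j-1}=Q_j(z)w_j$ for $j=k,k-1,\dots,0$. Then $|w_j|\le1$ and $w_{-1}=W_{k+1}(z)v$. Here $z\in B_{r_j}(x)$ and $\psi_j(z)=1$ for all $j\le k$. By \eqref{Q}, we have $w_{k-1}=\pi^\perp_{x,k}v+O(\delta)$, and for $0\le j<k$,
\[
|\pi_{x,j}w_j|=|\pi_{x,j}(Q_{j+1}(z)-\pi^\perp_{x,j})w_{j+1}|\le a_j.
\]
So $|\pi_{y,j}w_j|\le2a_j$ for $y\in Y_j$. Since
\[
w_{j-1}=w_j-\sum_{y\in Y_j}\varphi_{y,j}(z)\,\pi_{y,j}w_j,
\]
Lemma \ref{pyth} gives $\big||w_{j-1}|^2-|w_j|^2\big|\le Ca_j^2$. Summing over $j$ proves \eqref{nor}.
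\end{proof}

We now allow one further step, in which the cutoff need not equal $1$. This gives an estimate on the whole space.

\begin{lemma}\label{iso}
For all $k\ge0$, all $z\in\R^{n+d}$ and all unit vectors $v$, we have $|Dh_k(z)v|^2=1+O(\delta)$.
\end{lemma}

\begin{proof}
We have $h_0=\id$. If $z$ lies in none of the balls $B_{3r_{k+1}}(x)$, $x\in X_{k+1}$, then $h_{k+1}=h_k$ near $z$. It is therefore enough to estimate $Dh_{k+1}(z)$ for $z\in B_{3r_{k+1}}(x)$ and $x\in E$, with a constant independent of $k$.

Write $\pi=\pi_{x,k}$, $\ell=\ell_{x,k}$ and $\psi=\psi_{k+1}$. For maps $F$ and $G$, let $F\approx G$ mean that $|F-G|\le C\delta r_k$ and $\|DF-DG\|\le C\delta$ on $B_{r_k}(x)$. On this ball, $|\ell|\le2r_k$ and $|\nabla\psi|\le C/r_k$. By \eqref{Phi},
\[
\Phi_k\approx\ell,\qquad\Phi_{k+1}\approx\psi\ell,
\]
and in particular $\|D\Phi_{k+1}\|\le C$ on $B_{r_k}(x)$.

Consider $p_{k+1}$ first. Since $\pi\ell=0$, we have $\pi\Phi_{k+1}\approx0$. Hence $v'=D\sigma_{k+1}(z)v$ satisfies $|v'|\le C$ and $\pi v'=\pi v+O(\delta)$. By \eqref{nest}, the point $z'=\sigma_{k+1}(z)$ lies in $B_{r_k}(x)$. So \eqref{tan} gives
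\begin{equation}\label{p}
|Dp_{k+1}(z)v|^2=|Dp_k(z')v'|^2=|\pi v|^2+O(\delta).
\end{equation}

Now consider $q_{k+1}$. On $B_{r_k}(x)$ we have $q_k=W_k\Phi_k$. Thus $q_{k+1}=W_kF$ there, where, by \eqref{Q},
\[
F:=(1-\psi)\Phi_k+Q_k\Phi_{k+1}\approx(1-\psi)\ell+\psi\,\pi^\perp\ell=\ell.
\]
In particular, $|F(z)|\le Cr_k$ and $DF(z)v=\pi^\perp v+O(\delta)=Q_k(z)v+O(\delta)$. The factors of $W_k$ have norm at most $1$, so \eqref{Q} and the product rule give
\[
\|DW_k(z)\|\le\sum_{j<k}\frac{C\delta}{r_j}\le\frac{C\delta}{r_k}.
\]
Hence $Dq_{k+1}(z)v=W_{k+1}(z)v+O(\delta)$, and \eqref{nor} gives
\begin{equation}\label{q}
|Dq_{k+1}(z)v|^2=|\pi^\perp v|^2+O(\delta).
\end{equation}
By \eqref{orth}, the vectors $Dp_{k+1}(z)v$ and $Dq_{k+1}(z)v$ are orthogonal. Adding \eqref{p} and \eqref{q} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
For $k\ge1$, all the functions $\varphi_{y,k}$ are supported in $B_{2r_0}(0)$. So every $h_k$ is the identity outside this ball, and in particular is proper. By Lemma \ref{iso} it is a local diffeomorphism, hence a diffeomorphism of $\R^{n+d}$. The same lemma bounds $\|Dh_k\|$ and $\|D(h_k^{-1})\|$ by $1+C_1\delta$, so $h_k$ and $h_k^{-1}$ are $(1+C_1\delta)$-Lipschitz.

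By the Arzel\`a--Ascoli theorem, $h_k$ and $h_k^{-1}$ converge uniformly along a common subsequence. The two limits are $(1+C_1\delta)$-Lipschitz, are inverse to each other, and are the identity outside $B_{2r_0}(0)$. Let $h$ be the limit of the $h_k$ along this subsequence. If $x\in E$ and $k\ge1$, then $\psi_k(x)=1$, so by \eqref{orth},
\[
d(h_k(x),\Sigma_0)=|q_k(x)|=|W_k(x)\Phi_k(x)|\le4r_k.
\]
Letting $k\to\infty$, we get $h(x)\in\Sigma_0$.
\end{proof}

\end{document}
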